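\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calC}{\mathscr{C}}
\newcommand{\calE}{\mathscr{E}}
\newcommand{\calG}{\mathscr{G}}
\newcommand{\calH}{\mathscr{H}}
\newcommand{\QQl}{\mathscr{Q}_Q(\ell_2)}
\newcommand{\lseg}{[\![}
\newcommand{\rseg}{]\!]}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Almost minimizing multiple valued maps]{A short proof that almost
minimizing multiple valued maps into a Hilbert space are H\"older continuous}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bouafia, De Pauw and Wang showed that almost minimizers
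$u:U\subseteq\R^m\to\QQl$ of the $p$ Dirichlet energy, $1<p<\infty$, are
H\"older continuous. We derive their theorem from two explicit comparison maps,
both built from one family of $1$-Lipschitz maps of $\ell_2$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $m$ and $Q$ are positive integers, $1<p<\infty$, and $\ell_2$ is the
Hilbert space of square summable real sequences. The unordered $Q$-tuples
$T=\oplus_{i=1}^Q\lseg y_i\rseg$ of points of $\ell_2$ form a complete separable
metric space $\QQl$, with
\[
\calG(T,T')=\min_{\pi\in S_Q}\Big(\sum_{i=1}^Q\|y_i-y'_{\pi(i)}\|^2\Big)^{1/2},
\qquad |T|=\calG(T,Q\lseg0\rseg).
\]
For $U\subseteq\R^m$ open, $W^1_p(U,\QQl)$ is the Sobolev space of \cite{BDPG}.
A map $f$ in this space has an approximate differential
$Df=\oplus_i\lseg D_i\rseg$ almost everywhere, and we write
\[
|Df|^2=\sum_{i=1}^Q\|D_i\|_{\mathrm{HS}}^2,\qquad
\calE_p(f,A)=\int_A|Df|^p .
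\]
A \emph{modular function} is a nondecreasing $\omega:[0,1]\to[0,\infty)$ that
tends to $0$ at $0$. A map $u\in W^1_p(U,\QQl)$ is
\emph{$(\omega,p)$-Dir-minimizing} if
\begin{equation}\label{min}
\calE_p(u,B(x,r))\leq(1+\omega(r))\,\calE_p(v,B(x,r))
\end{equation}
for each ball $B(x,r)\subseteq U$ with $r\leq1$ and each
$v\in W^1_p(B(x,r),\QQl)$ having the same trace as $u$. Taking $p$-th roots of
the energies in \eqref{min} would only change the modular function. We give a
new proof of the main theorem of P.~Bouafia, T.~De Pauw and C.~Wang
\cite[Theorem 1.1]{BDPW}.

\begin{Theorem}\label{main}
There is $\delta=\delta(m,p,Q)\in(0,1)$ such that, whatever the modular function
$\omega$, every $(\omega,p)$-Dir-minimizing map $u\in W^1_p(U,\QQl)$ has a
representative that is locally H\"older continuous of exponent $\delta$. If
$B(x,2r)\subseteq U$ and $r\leq1$, then
\begin{equation}\label{holder}
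r^\delta\,[u]_{C^\delta(B(x,r))}\leq
C\big(r^{p-m}\calE_p(u,B(x,2r))\big)^{1/p},
\end{equation}
where $C=C(m,p,Q,\omega)$. For $r>1$ the same holds with $Cr^{m/p}$ in place of
$C$.
\end{Theorem}

\begin{Remark}
Inequality \eqref{holder} is the scale invariant form of the estimate in
\cite{BDPW}. As printed there, that estimate bounds the H\"older (semi)norm by
$Cr^{p-m}(\int_{B(x,2r)}|Du|^p)^{1/p}$. For $p<m$ and $r\leq1$ this follows from
\eqref{holder} once $\delta$ is lowered to at most $(m-p)(1-1/p)$. For $p\geq m$,
linear maps on small balls show that the powers of $r$ have to be corrected.
\end{Remark}

For $p=2$ and a finite dimensional target, the H\"older continuity of minimizers
is due to F.J.~Almgren \cite{Almgren}. C.~De Lellis and E.~Spadaro \cite{DS}
simplified his proof, and J.~Goblet and W.~Zhu \cite{GZ} studied almost
minimizers. In the same setting S.~Lee \cite{Lee} has recently treated stationary
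maps, a class that does not contain the almost minimizers. The proof in
\cite{BDPW} follows \cite{DS} and proceeds by induction on $Q$. When the mean of
the boundary data has small diameter, a homogeneous extension is used. Otherwise
one finds a well separated point near the mean, retracts the data onto a ball
around it, splits the result, and reconnects it to the data with a multiple
valued version of S.~Luckhaus' lemma \cite{Lu} (see also \cite{Hirsch}). That
lemma is obtained from a cell decomposition, Lipschitz extensions and a
compactness theorem.

Here the induction, the separation lemma, the retraction, the splitting and the
Luckhaus construction are all replaced by Lemma \ref{collapse}. It provides
$1$-Lipschitz maps $\varphi_s$ of $\ell_2$ that collapse the balls of radius $s$
around $Q$ given points, however these points are placed. Let $g$ be the boundary
data and $P$ a suitable value of $g$. If $g$ is close to $P$ in $L_p$, the maps
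$\varphi_s$ join $g$ to $P$ across a thin layer at little cost
(Lemma \ref{interp}). If not, a definite part of the energy of $g$ lies where $g$
is within a bounded distance $s$ of $P$, and a slight push towards $\varphi_s$
improves on the $0$-homogeneous extension (Lemma \ref{radial}).

Several ideas are borrowed. The reduction to Proposition \ref{key}, the
comparison of a first order gain with a higher order loss, and the joint use of
the Sobolev and Chebyshev inequalities come from \cite{Almgren,DS,BDPW}. The
estimate in Lemma \ref{interp} has the form of those of Luckhaus and of R.~Hardt
and F.-H.~Lin \cite{HL}. Lemma \ref{collapse} was suggested by L.~Kovalev's
Lipschitz retractions \cite{Kov}, which merge the points of a finite subset of a
Hilbert space along a gradient flow.

\section{Sobolev maps}\label{sob}

This section contains only routine background. From now on $B$ is the open unit
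ball of $\R^m$, and $C$, $C_0$, $C_1$ depend only on $m,p,Q$ unless stated
otherwise. Integrals over $\partial B$ are taken with respect to $\calH^{m-1}$.
We use the following from \cite{BDPG}, numbered as in the arXiv version.
\begin{enumerate}
\item[(a)] By definition, $W^1_p(B,\QQl)$ consists of the $L_p$ limits of
sequences of Lipschitz maps with bounded energies.
\item[(b)] Such a map agrees with a Lipschitz map outside a set of arbitrarily
small measure (Proposition 4.6.3), and Lipschitz maps are differentiable almost
everywhere (Theorem 2.5.8).
\item[(c)] The trace of a Lipschitz map is its boundary value, and traces
converge in $L_p(\partial B)$ along $L_p$ convergent sequences with bounded
energies (Theorem 4.7.3).
\end{enumerate}
The space $W^1_p(\partial B,\QQl)$ is defined as in (a), and (b) holds for it by
means of charts. At a point where $f$ is differentiable, and for any orthonormal
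basis $e_1,\dots,e_m$,
\begin{equation}\label{speed}
|Df(x)|^2=\sum_{k=1}^m\lim_{h\to0}\frac{\calG(f(x+he_k),f(x))^2}{h^2},
\end{equation}
because for small $h$ an optimal matching pairs each point of $f(x+he_k)$ with
the point of $f(x)$ from which it issues.

Two consequences will be needed. First, by (a), (b) and \eqref{speed}, each real
function $\calG(f,T)$ is of class $W^{1,p}$, with $|\nabla\calG(f,T)|\leq|Df|$.
If $\{T_k\}$ is a dense sequence in $\QQl$, then
\begin{equation}\label{scalar}
\calG(f(x),f(x'))=\sup_k|\calG(f(x),T_k)-\calG(f(x'),T_k)|,
\end{equation}
so oscillation estimates for real functions carry over to $f$. Second, let
$u\in W^1_p(B(y,R),\QQl)$. Fubini's theorem and Fatou's lemma, applied to
(a)--(c), show that for almost every $\rho<R$ the map $g(\theta)=u(y+\rho\theta)$
belongs to $W^1_p(\partial B,\QQl)$, is the trace of $u(y+\rho\,\cdot)$, and
satisfies
\begin{equation}\label{slice}
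\calE_p(g,\partial B)\leq\rho^{p-m+1}\frac{d}{d\rho}\calE_p(u,B(y,\rho)).
\end{equation}

Until the proof of Theorem \ref{main} we assume $p\leq m$, so that $m\geq2$. We
let $g\in W^1_p(\partial B,\QQl)$ and put
\[
\calC(g)=\inf\{\calE_p(v,B):v\in W^1_p(B,\QQl)\text{ has trace }g\}.
\]
We also fix $q=q(m,p)\in(1,p)$ with $1/q-1/p<1/(m-1)$.

\begin{Lemma}[Sobolev--Poincar\'e inequality]\label{poincare}
There is $P\in\QQl$ such that
$\|\calG(g,P)\|_{L_p(\partial B)}\leq C_0\|Dg\|_{L_q(\partial B)}$.
\end{Lemma}

\begin{proof}
Let $I(\theta)=\int_{\partial B}|\theta-\zeta|^{2-m}|Dg(\zeta)|\,d\zeta$. The
classical potential estimate for the real functions $\calG(g,T_k)$, together with
\eqref{scalar}, gives $\calG(g(\theta),g(\theta'))\leq C(I(\theta)+I(\theta'))$
for $\theta,\theta'$ outside a null set. By Young's inequality,
$\|I\|_{L_p}\leq C\|Dg\|_{L_q}$. Take $P=g(\theta')$, where $\theta'$ is outside
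the null set and $I(\theta')^p$ does not exceed the average of $I^p$.
\end{proof}

Both of our comparison maps are of the following kind.

\begin{Lemma}\label{admissible}
Let $K_r:\QQl\to\QQl$, $0\leq r\leq1$, satisfy $K_1=\id$ and, for some $c$,
\[
\calG(K_r(T),K_{r'}(T'))\leq c\,\calG(T,T')+c\,(1+|T|)\,|r-r'|.
\]
If $p=m$, assume also that the $K_r$, $r\leq1/2$, all equal one constant map. Then
$v(r\theta)=K_r(g(\theta))$ defines a map in $W^1_p(B,\QQl)$ with trace $g$, and
almost everywhere
\begin{equation}\label{chain}
|Dv(r\theta)|^2\leq r^{-2}\alpha^2|Dg(\theta)|^2+\beta^2,
\end{equation}
where $\alpha$ is the pointwise Lipschitz constant of $K_r$ at $g(\theta)$ and
$\beta$ is that of $r'\mapsto K_{r'}(g(\theta))$ at $r$.
\end{Lemma}

\begin{proof}
For Lipschitz $g$, \eqref{chain} is \eqref{speed} in a polar frame. The general
case follows from (b). Let $g_j\to g$ be as in (a) and put
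$v_j(r\theta)=\min(1,jr)\,K_r(g_j(\theta))$, the scalar acting on all $Q$ points.
These maps are Lipschitz, equal $g_j$ on $\partial B$, and tend to $v$ in $L_p$.
Their energies are $O(j^{p-m})$ on $B(0,1/j)$, and are bounded on the rest of $B$
by \eqref{chain}. Now apply (a) and (c).
\end{proof}

\section{Collapsing balls}

In this section and the next two, $P=\oplus_{i=1}^Q\lseg a_i\rseg$ is an arbitrary
point of $\QQl$. We write $d(T)=\calG(T,P)$ and $L=2^Q\sqrt Q$.

\begin{Lemma}\label{collapse}
There are maps $\varphi_s:\ell_2\to\ell_2$, $s\geq0$, such that $\varphi_0=\id$,
\begin{equation}\label{phi}
\|\varphi_s(y)-\varphi_{s'}(y')\|\leq\|y-y'\|+2^Q|s-s'|,
\end{equation}
and $\varphi_s$ is constant on each closed ball $\overline B(a_i,s)$,
$1\leq i\leq Q$.
\end{Lemma}

\begin{proof}
Let $\pi_s$ be the nearest point projection onto $\overline B(0,s)$, and let
$\sigma_s=\id-\pi_s$. Thus $\sigma_s(z)=(1-s/\|z\|)^+z$, which vanishes on
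$\overline B(0,s)$ and is $1$-Lipschitz in $s$. It is also $1$-Lipschitz in $z$,
because $\langle\pi_sz-\pi_sz',z-z'\rangle\geq\|\pi_sz-\pi_sz'\|^2$. We collapse
the balls one after the other:
\[
\varphi^0_s=\id,\qquad
\varphi^j_s(y)=a_j+\sigma_s\big(\varphi^{j-1}_s(y)-\varphi^{j-1}_s(a_j)\big),
\quad 1\leq j\leq Q.
\]
Step by step we see that $\varphi^j_0=\id$, and that $\varphi^j_s(y)$ is
$1$-Lipschitz in $y$ and $(2^j-1)$-Lipschitz in $s$. If $\|y-a_j\|\leq s$, the
argument of $\sigma_s$ has norm at most $s$, so $\varphi^j_s(y)=a_j$. The later
maps are functions of $\varphi^j_s$, so they too are constant on
$\overline B(a_j,s)$. Take $\varphi_s=\varphi^Q_s$.
\end{proof}

\section{Radial comparison}

The $0$-homogeneous extension of $g$ has energy $\calE_p(g,\partial B)/(m-p)$.
Pushing its values towards $\varphi_s$ recovers part of the energy that $g$
carries within distance $s$ of $P$, and increases the tangential derivative
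nowhere.

\begin{Lemma}\label{radial}
Let $p<m$, $\calE_p(g,\partial B)=1$, $s\geq1$ and $0<t\leq1/s$. Put
$F=\{\theta\in\partial B:d(g(\theta))<s\}$ and $\kappa=\min(p,2)$. Then
\[
\calC(g)\leq\frac1{m-p}-\frac{t\,\calE_p(g,F)}{(m-p)(m-p+1)}+C(st)^\kappa .
\]
\end{Lemma}

\begin{proof}
With $\tau=t(1-r)\in[0,1]$, define
\[
K_r\Big(\bigoplus_{i=1}^Q\lseg y_i\rseg\Big)
=\bigoplus_{i=1}^Q\lseg(1-\tau)y_i+\tau\varphi_s(y_i)\rseg .
\]
Then $K_1=\id$ and each $K_r$ is $1$-Lipschitz. Since
$\|\varphi_s(y)-y\|\leq2^Qs$, the map $r\mapsto K_r(T)$ is $Lst$-Lipschitz.

Suppose that $d(T)+\calG(T,T')<s$. Number the points $y_i$ of $T$ so that they are
optimally matched with the $a_i$, and the points $y_i'$ of $T'$ so that they are
optimally matched with the $y_i$. Both $y_i$ and $y'_i$ lie in $B(a_i,s)$, hence
$\varphi_s(y_i)=\varphi_s(y_i')$ and
$\calG(K_r(T),K_r(T'))\leq(1-\tau)\calG(T,T')$. Therefore the map $v$ of
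Lemma \ref{admissible} satisfies
\[
r^2|Dv|^2\leq(1-\tau\mathbf 1_F)^2|Dg|^2+(Lst)^2 .
\]
For $a\geq0$ and $0\leq b\leq L$ we have
$(a^2+b^2)^{p/2}\leq a^p+C(1+a^p)b^\kappa$, by subadditivity if $p\leq2$ and by
the mean value theorem if $p>2$. As $(1-\tau)^p\leq1-\tau$, it follows that
\[
r^p\int_{\partial B}|Dv(r\theta)|^p\,d\theta
\leq1-t(1-r)\,\calE_p(g,F)+C(st)^\kappa .
\]
Multiply by $r^{m-1-p}$ and integrate over $0<r<1$.
\end{proof}

\section{Interpolation}

We need to interpolate only between $g$ and a constant, and this can be done by a
formula. We collapse balls until $T$ and $P$ have the same image, and then follow
the path of $P$ backwards.

\begin{Lemma}\label{interp}
For $0<\varepsilon\leq1/2$,
\[
\calC(g)\leq C_1\Big(\varepsilon\,\calE_p(g,\partial B)
+\varepsilon^{1-p}\int_{\partial B}d(g)^p\Big).
\]
\end{Lemma}

\begin{proof}
Let $\Phi_s(\oplus_i\lseg y_i\rseg)=\oplus_i\lseg\varphi_s(y_i)\rseg$. By
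\eqref{phi},
\[
\calG(\Phi_s(T),\Phi_{s'}(T'))\leq\calG(T,T')+L|s-s'| .
\]
The points of $T$ can be numbered so that $\|y_i-a_i\|\leq d(T)$ for all $i$.
Hence $\Phi_{d(T)}(T)=\Phi_{d(T)}(P)$, and we may define
\[
\Gamma_t(T)=
\begin{cases}
\Phi_{t\,d(T)}(T)&\text{if }0\leq t\leq1,\\
\Phi_{(2-t)\,d(T)}(P)&\text{if }1\leq t\leq2,\\
P&\text{if }t\geq2.
\end{cases}
\]
We have $\Gamma_0=\id$. As $d$ is $1$-Lipschitz, each $\Gamma_t$ is
$(1+L)$-Lipschitz, and $t\mapsto\Gamma_t(T)$ is $L\,d(T)$-Lipschitz. Apply
Lemma \ref{admissible} to $K_r=\Gamma_{2(1-r)/\varepsilon}$. The resulting map $v$
equals $P$ on $B(0,1-\varepsilon)$, and
$|Dv|\leq C(|Dg|+\varepsilon^{-1}d(g))$ in the remaining layer of width
$\varepsilon$. Integrating the $p$-th power over this layer proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first show that one of the two comparison maps is always good enough.

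\begin{Proposition}\label{key}
If $p\leq m$, there is $\lambda=\lambda(m,p,Q)>0$ with $(m-p)\lambda<1$ such that
$\calC(g)\leq\lambda\,\calE_p(g,\partial B)$ for all
$g\in W^1_p(\partial B,\QQl)$.
\end{Proposition}

\begin{proof}
Let $P$ be given by Lemma \ref{poincare}. If $\calE_p(g,\partial B)=0$, then $g$ is
constant and $\calC(g)=0$. Otherwise a dilation of $\ell_2$ lets us assume that
$\calE_p(g,\partial B)=1$. Then
\[
A:=\|d(g)\|_{L_p}\leq C_0\|Dg\|_{L_q}\leq C .
\]
If $p=m$, Lemma \ref{interp} with $\varepsilon=1/2$ gives $\calC(g)\leq C$, as
required. Let $p<m$, and fix $\varepsilon\in(0,1/2]$ with
$2C_1\varepsilon\leq\frac1{2(m-p)}$.

\smallskip
\noindent\emph{Case 1: $A\leq\varepsilon$.} By Lemma \ref{interp},
$\calC(g)\leq2C_1\varepsilon\leq\frac1{2(m-p)}$.

\smallskip
\noindent\emph{Case 2: $A>\varepsilon$.} Let $s\geq1$ and $F=\{d(g)<s\}$.
Chebyshev's inequality gives $\calH^{m-1}(\partial B\setminus F)\leq(A/s)^p$.
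Applying H\"older's inequality on $F$ and on its complement, we obtain
\[
\varepsilon<C_0\|Dg\|_{L_q}\leq C\,\calE_p(g,F)^{1/p}+Cs^{1-p/q}.
\]
Since $q<p$, we can fix $s=s(m,p,Q)$ so that the last term is at most
$\varepsilon/2$. Then $\calE_p(g,F)\geq(\varepsilon/2C)^p$, and Lemma \ref{radial}
yields
\[
\calC(g)\leq\frac1{m-p}-ct+C(st)^\kappa\qquad(0<t\leq1/s),
\]
with $c=c(m,p,Q)>0$. Since $\kappa>1$, a small $t=t(m,p,Q)$ makes the right side
less than $1/(m-p)$.

\smallskip
The larger of the bounds found in the two cases serves as $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $B(x,2r)\subseteq U$ and $y\in B(x,r)$, and write
$E(\rho)=\calE_p(u,B(y,\rho))$ for $\rho\leq r$. We claim that there are
$\gamma=\gamma(m,p,Q)\in(m-p,m)$, $\gamma\geq0$, and
$r_0=r_0(m,p,Q,\omega)\in(0,1]$ such that $\rho^{-\gamma}E(\rho)$ is nondecreasing
for $0<\rho\leq r_1:=\min(r,r_0)$.

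If $p>m$, take $\gamma=0$ and $r_0=1$. If $p\leq m$, choose $\gamma\in(m-p,m)$ with
$\gamma\lambda<1$, and then $r_0$ with $(1+\omega(r_0))\gamma\lambda\leq1$. For
almost every $\rho<r_1$, apply Proposition \ref{key} to
$g(\theta)=u(y+\rho\theta)$. By \eqref{min}, scaling and \eqref{slice},
\[
E(\rho)\leq(1+\omega(\rho))\,\rho^{m-p}\,\calC(g)
\leq(1+\omega(\rho))\,\lambda\,\rho E'(\rho)\leq\frac{\rho}{\gamma}E'(\rho).
\]
As $E$ is absolutely continuous, the claim follows.

Define $\delta\in(0,1)$ by $\gamma=m-p+p\delta$. The inequality
$E(\rho)\leq(\rho/r_1)^\gamma E(r)$ holds for $\rho\leq r_1$ by the claim, and it
is trivial for $r_1\leq\rho\leq r$. Thus, for all $y\in B(x,r)$ and $\rho\leq r$,
\[
\calE_p(u,B(y,\rho))\leq M^p\rho^{m-p+p\delta},
\qquad M^p:=r_1^{-\gamma}\,\calE_p(u,B(x,2r)).
\]
The gradient of each real function $\calG(u,T_k)$ obeys the same bound. By
Morrey's Dirichlet growth theorem \cite[Theorem 3.5.2]{Morrey}, each of these
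functions agrees almost everywhere in $B(x,r)$ with one whose $C^\delta$ seminorm
is at most $CM$. By \eqref{scalar},
\[
\calG(u(y),u(y'))\leq CM|y-y'|^\delta
\]
for all $y,y'\in B(x,r)$ outside a null set. Since $\QQl$ is complete, $u$ has a
representative for which this holds throughout $B(x,r)$, and these
representatives agree where the balls overlap. Finally,
\[
r^{p\delta}M^p=(r/r_1)^\gamma\,r^{p-m}\calE_p(u,B(x,2r)),
\qquad (r/r_1)^\gamma\leq r_0^{-m}\max(1,r)^m,
\]
which gives \eqref{holder} and its version for $r>1$.
\end{proof}

\end{document}
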